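\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}[theorem]{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\solutionspace}{\mathbf{S}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\cost}{\mathrm{cost}}

\title{A short proof that ``warm starts'' can compete with \(k\) trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{warm start} algorithm solves an instance in time bounded by the distance from a predicted solution to the true one. Srinivas and Blum showed how to use such an algorithm on an online sequence of instances while doing at most \(O(k^4 \ln^2 k)\) times the work of any \(k\) moving predictions, or \emph{trajectories}. Their strategy is deterministic, does not know \(k\), and has total runtime proportional to the time it spends in the warm start algorithm.

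We give a short proof of this theorem, with all of these properties and with the better ratio \(O(k^2)\). Our strategy goes through past solutions from newest to oldest, skips those that are close to one it has already tried, and doubles its budget when it fails. The analysis is one packing argument. The bound answers their question of whether \(O(k^2)\) is attainable for all \(k\) simultaneously. If only the steps of the warm start algorithm are counted, the same argument gives \(O(k \ln^2 k)\) for all \(k\) simultaneously, and \(O(k)\) when \(k\) is known.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{warm start} algorithm \(\alg\) receives an instance \(I\) along with a prediction \(P\), and finds the solution \(S\) of \(I\) within \(\md(P,S)\) steps, for a metric \(\md\) on solutions. Running it for \(r\) steps thus searches the ball of radius \(r\) around \(P\). When one instance arrives each day, the solutions found so far are natural predictions. If they form a single drifting cluster, yesterday's solution is a good choice. If they form several, the useful solution may lie far back in the history, behind many near-copies of useless ones.

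Srinivas and Blum \cite{SB24} model this as \emph{online ball search}. The baseline is a collection of \(k\) \emph{trajectories}: predictions that are chosen in hindsight, and that pay both for their movement and for their distance to the solutions they serve. The main theorem of \cite{SB24} gives a deterministic strategy that is \(O(k^4\ln^2 k)\)-competitive for every \(k\) at once, even when its bookkeeping is charged. That strategy runs one thread per past solution, kills a thread when its ball falls inside the ball of a faster thread, and then speeds up the threads behind it. Most of the proof is spent following these changing rates and radii. This leads to the question:
\begin{quote}
\centering\itshape Can we tell that a prediction is redundant before running it?
\end{quote}
A fixed distance threshold turns out to be enough.

\begin{itheorem}[Competing with trajectories online, formally Theorem~\ref{thm:main}]
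There is a deterministic algorithm for online ball search that is \(O(k^2)\)-competitive with every collection of \(k\) trajectories, for all \(k\) simultaneously. Its total runtime is \(O(1)\) times the number of steps it runs of \(\alg\).
\end{itheorem}

This contains the online theorem of \cite{SB24} at full strength, in the same model. (Their two results on the distributional setting are independent of it and are not discussed here.)

\paragraph{Scanning the history.}
Given a budget \(B\), we scan past solutions from newest to oldest and select some as \emph{centers}. We search the \(i\)th center to radius \(2B/i^2\), and skip all later-scanned solutions within half that radius of it. Consider the last solution on today's trajectory. If the scan selected \(2k\) centers before reaching it, then these well-separated points would force the \(k\) trajectories to travel a long way in the meantime. For \(B\) large compared with that travel, the scan therefore reaches it with fewer than \(2k\) centers. It then lies in the inner half of a searched ball, and today's solution lies in the full ball.

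The runs of \(\alg\) happen one after another, and each run's length is fixed before it starts. So the proof needs no thread rates, subsumption invariant, virtual radius, or bound on the lifetime of a thread.

\subsection{Related Work}

\paragraph{Warm starts.}
Guarantees of the above form are known for matching \cite{DILMV21} and flows \cite{DMVW23}, and \cite{KBTV22} compete online with one fixed prediction. The closest work is \cite{SB24}, which contains the only earlier proof of the theorem that we know of. Besides the model, we take three ideas from it: giving past solutions a summable sequence of shares in order of recency, looking for two solutions on a common trajectory, and charging each day to the baseline's movement since the previous day of the same trajectory. Lemma~\ref{lem:baseline} is in essence theirs, and we reprove it. What we change is the rule for choosing predictions, and with it the analysis.

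\paragraph{Server problems.}
A second algorithm in \cite{SB24} uses the work function algorithm for \(k\)-server \cite{KP95} to get ratio \(O(k^2)\). It must know \(k\), and its bookkeeping is not charged. Section~6 of \cite{SB24} asks for this ratio for all \(k\) simultaneously, which Theorem~\ref{thm:main} provides. Reductions to \(k\)-server also appear in online clustering with moving centers \cite{BRS21,CHM26}, where the online algorithm pays for movement rather than for search. We use no result about \(k\)-server.

\paragraph{Greedy clustering and paging.}
Our ingredients are classical. Selecting separated centers greedily against a threshold is the \(k\)-center method of Hochbaum and Shmoys \cite{HS86}. Time-ordered versions are used for sliding windows \cite{CSS16}, including scans from newest to oldest \cite{SW26}. Comparing \(2k\) recent centers with \(k\) trajectories parallels Sleator and Tarjan's analysis of least-recently-used paging with a larger cache \cite{ST85}. Dividing a doubling budget into summable shares goes back to Levin \cite{Lev73}.

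\section{Preliminaries}

We use the model of \cite{SB24}. Solutions lie in a space \(\solutionspace\) with a symmetric distance \(\md\) that obeys the triangle inequality.

\begin{definition}[Warm start algorithm]
Given an instance \(I\) with solution \(S\) and any prediction \(P\in\solutionspace\), the algorithm \(\alg(I,P)\) outputs \(S\) after at least one and at most \(\md(P,S)\) steps. To run it with \emph{cap} \(x\) is to abandon it if it has not completed within \(\lfloor x\rfloor\) steps. Such a run completes whenever \(\md(P,S)\le x\).
\end{definition}

\begin{assumption}[Units, as in {\cite[Section 2]{SB24}}]\label{ass:units}
Distances are at least \(1\), and a distance can be computed in \(O(1)\) time. Two copies of one solution count as different points, since even a perfect prediction has to be verified. Starting a run of \(\alg\), or taking one step of it, takes \(O(1)\) time.
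\end{assumption}

\begin{definition}[Online ball search]
On each day \(t=1,\dots,T\) an instance \(I_t\) arrives, and the algorithm must output its solution \(S_t\) by running \(\alg\) from predictions of its choice. The \emph{radius searched} is the total number of steps of \(\alg\) that it runs. The \emph{runtime} also includes all other computation. A starting prediction \(\mathbf 0\) is given, and we set \(S_0=\mathbf 0\).
\end{definition}

\section{Competing with trajectories online}

Section~\ref{sec:baselines} defines the baseline and the two quantities that we charge to it. Section~\ref{sec:algorithm} gives the algorithm and proves the theorem. Section~\ref{sec:radius} is a supplement on the case where bookkeeping is free.

\subsection{Offline Baselines}\label{sec:baselines}

\begin{definition}[Multiple trajectories]
A collection of \emph{\(k\) trajectories} assigns each day \(t\in[T]\) a prediction \(P_t\) and one of \(k\) trajectories. Let \(\prev(t)\) be the last day before \(t\) on the same trajectory, or \(0\) if there is none, and let \(P_0=\mathbf 0\). The cost of the collection is its hit cost plus its movement cost:
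\[
\cost=\sum_{t=1}^T \md(P_t,S_t)+\sum_{t=1}^T \md(P_{\prev(t)},P_t).
\]
\end{definition}

For the analysis, fix any \(k\ge1\) and any collection of \(k\) trajectories. Define
\[
\ell_t=\md(S_{\prev(t)},S_t)
\qquad\text{and}\qquad
W_t=\sum_{\prev(t)<u\le t}\ell_u .
\]
Thus \(\ell_t\) is today's step along today's trajectory, and \(W_t\) adds up the steps along \emph{all} trajectories since day \(\prev(t)\).

\begin{lemma}[Charging to the baseline]\label{lem:baseline}
We have \(\sum_t \ell_t\le 2\cdot\cost\) and \(\sum_t W_t\le 2k\cdot\cost\).
\end{lemma}

\begin{proof}
With \(p=\prev(t)\), we have \(\ell_t\le \md(S_p,P_p)+\md(P_p,P_t)+\md(P_t,S_t)\), where the first term is omitted if \(p=0\). Summing over \(t\) uses each hit cost at most twice and each movement cost once. This gives the first bound. The intervals \((\prev(t),t]\) of a single trajectory are disjoint, so each \(\ell_u\) appears in at most \(k\) of the sums \(W_t\). This gives the second.
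\end{proof}

\subsection{Algorithm and analysis}\label{sec:algorithm}

Algorithm~\ref{alg:scan} keeps only the list of past solutions from one day to the next. We call an iteration of the loop over \(B\) a \emph{round} with \emph{budget} \(B\). The test \((t-s)\cdot m\le B\) is there only to limit the number of distance computations.

\begin{algorithm}[ht]
\caption{Backward scan, on day \(t\)}
\label{alg:scan}
\begin{algorithmic}[1]
\FOR{\(B=1,2,4,\dots\)}
  \STATE \(m:=0\), \ \(s:=t-1\)
  \WHILE{\(s\ge 0\) and \((t-s)\cdot m\le B\)}
    \IF{\(\md(C_i,S_s)>B/i^2\) for all \(1\le i\le m\)}
      \STATE \(m:=m+1\), and select the center \(C_m:=S_s\)
      \STATE Run \(\alg(I_t,C_m)\) with cap \(2B/m^2\)
      \STATE If the run completes, store and output \(S_t\), and end the day
    \ENDIF
    \STATE \(s:=s-1\)
  \ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Work in one round]\label{lem:work}
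A round with budget \(B\) searches radius at most \(4B\). Its runtime is \(O(1)\) times the radius it searches.
\end{lemma}

\begin{proof}
The caps add up to at most \(\sum_{i\ge1}2B/i^2<4B\).

The first run starts from \(S_{t-1}\) and has cap \(2B\). If it completes, the round spends \(O(1)\) time outside \(\alg\). Otherwise the round has searched radius at least \(2B\), and it suffices to show that it spends \(O(B)\) time outside \(\alg\). At the last successful loop test, \((t-s)\cdot m\le B\). So the round examines \(t-s\) solutions, compares each with at most \(m\) centers, and computes at most \(B\) distances. Every iteration after the first computes a distance, so the remaining work is also \(O(B)\).
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[A large budget succeeds]\label{lem:success}
On day \(t\), a round with budget \(B\ge 4k^2\ell_t+4kW_t\) finds \(S_t\).
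\end{lemma}

\begin{proof}
Suppose that no run in the round completes. Let \(p=\prev(t)\) and \(r=B/(2k)^2\). Then \(r\ge \ell_t+W_t/k\), and the thresholds \(B/i^2\) for \(i\le 2k\) are all at least \(r\).

\emph{Step 1: fewer than \(2k\) centers come from days after \(p\).}
Otherwise \(C_1,\dots,C_{2k}\) all come from days in \((p,t)\). By the selection rule, they are pairwise more than \(r\) apart. On each trajectory, list the days of these centers in increasing order, and consider all pairs \(a<b\) of consecutive entries. There are at least \(2k-k=k\) such pairs in total. For each pair, the triangle inequality gives
\[
r<\md(S_a,S_b)\le\sum_u \ell_u,
\]
where \(u\) ranges over the days of that trajectory in \((a,b]\). Different pairs use disjoint sets of days, all in \((p,t]\). Hence \(kr<W_t\), which is false.

\emph{Step 2: the scan reaches \(S_p\).}
At every loop test with \(s\ge p\), Step~1 gives \(m<2k\). Also \(t-s\le t-p\le W_t\), because each \(\ell_u\ge1\). So \((t-s)\cdot m\le 2kW_t\le B\), and the test succeeds.

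\emph{Step 3: some run completes.}
When \(S_p\) is examined, either it becomes a center \(C_i\), or it is within \(B/i^2\) of an existing center \(C_i\). In both cases \(i\le 2k\), so \(\ell_t\le r\le B/i^2\) and
\[
\md(C_i,S_t)\le B/i^2+\ell_t\le 2B/i^2 .
\]
The run from \(C_i\) therefore completes, a contradiction.
\end{proof}

\begin{theorem}[Competing with \(k\) trajectories in radius and runtime]\label{thm:main}
For every sequence of instances, every \(k\ge1\), and every collection of \(k\) trajectories, Algorithm~\ref{alg:scan} solves all the instances and searches total radius at most \(256\,k^2\cdot\cost\). Its total runtime is \(O(1)\) times the total radius that it searches.
\end{theorem}

\begin{proof}
Let \(X_t=4k^2\ell_t+4kW_t\ge1\). By Lemma~\ref{lem:success}, day \(t\) ends with a budget less than \(2X_t\), so its budgets add up to less than \(4X_t\). By Lemmas~\ref{lem:work} and~\ref{lem:baseline}, the total radius is at most
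\[
16\sum_t X_t\le 16\,\bigl(4k^2\cdot 2+4k\cdot 2k\bigr)\cdot\cost=256\,k^2\cdot\cost .
\]
The runtime bound is Lemma~\ref{lem:work}, summed over all rounds.
\end{proof}

\begin{remark}
The algorithm never refers to \(k\), and the constants are absolute. Since it is deterministic and the bound holds for every sequence, the theorem also holds against an adaptive adversary.
\end{remark}

\subsection{Improved ratios in the radius searched}\label{sec:radius}

When only steps of \(\alg\) are charged, we can scan the entire history and let the caps decay more slowly. In this setting, \cite{SB24} obtain \(O(k^3\ln^2k)\) for all \(k\) simultaneously and \(O(k^2)\) for known \(k\), and note a lower bound of \(\Omega(k)\).

\begin{theorem}[Competing with \(k\) trajectories in radius only]\label{thm:radius}
Let \(1\ge w_1\ge w_2\ge\dots>0\) have finite sum \(\sigma\). In Algorithm~\ref{alg:scan}, give the \(i\)th center threshold \(Bw_i\) and cap \(2Bw_i\), and delete the test \((t-s)\cdot m\le B\). Then the total radius searched is at most \((32\sigma/w_{2k})\cdot\cost\). In particular, the competitive ratio in radius can be made \(O(k\ln^2(k+1))\) for all \(k\) simultaneously, or \(O(k)\) for a known \(k\).
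\end{theorem}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:success} with \(r=Bw_{2k}\). Step~2 is now automatic. Steps~1 and~3 use only that \(r\ge\ell_t+W_t/k\), that the first \(2k\) thresholds are at least \(r\), and that each cap is twice its threshold. So a round succeeds once \(B\ge X_t:=(\ell_t+W_t/k)/w_{2k}\ge1\). A round searches radius at most \(2\sigma B\), the budgets of day \(t\) add up to less than \(4X_t\), and \(\sum_tX_t\le 4\cdot\cost/w_{2k}\) by Lemma~\ref{lem:baseline}. This proves the bound.

For all \(k\) simultaneously, take \(w_i=1/(i\log_2^2(i+1))\), whose sum is a constant. For a known \(k\), take \(w_i=\min\{1/k,\,k/i^2\}\), for which \(\sigma\le2\) and \(w_{2k}=1/(4k)\).
\end{proof}

\section{Future Directions}

Two gaps remain above the \(\Omega(k)\) lower bound.
\begin{itemize}
\item Theorem~\ref{thm:radius} makes no claim about runtime, because each round compares the history with the centers afresh. Can these comparisons be shared across days to give a near-linear ratio in total runtime?
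\item Is a ratio of \(O(k)\) in radius possible for all \(k\) simultaneously, or must a deterministic algorithm lose a growing factor for not knowing \(k\)?
\end{itemize}

\end{document}
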